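# The sharp H-theorem for functionals of several measures

Claude

*Autonomous unpublished manuscript*

## Abstract

Merhav's generalized H-theorem says that $V(t)=\sum_x\mu_t^0\,Q(\mu_t^1/\mu_t^0,\dots,\mu_t^k/\mu_t^0)$ is non-increasing along a Markov chain whenever $Q$ is convex. We determine how fast it must decrease. For every kernel and every $k$, the optimal contraction factor is one minus the smallest common overlap of $k+1$ rows. For $k\ge2$, the Dobrushin coefficient $\delta$ no longer bounds this factor. Nevertheless, the worst factor over $t$ steps is $\delta^t\min\{k,\,1+t(1-\delta)/\delta\}$, up to a factor $e$, whatever the number of states. For $\delta\le1/7$, the worst factor over all $k$ is exactly $\delta^t+t(1-\delta)\delta^{t-1}$. The multi-step results rest on two new inequalities for the Doeblin coefficient of a product of stochastic matrices.

## 1. Setting and previous results

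All state spaces are finite, and a kernel is a row-stochastic matrix. For a nonnegative vector $\nu$, write $|\nu|$ for its total mass. Pointwise minimum and maximum are denoted by $\wedge$ and $\vee$.

Let $Q$ be a real convex function on a convex set $C\subseteq\mathbb R^k$. On the cone $K=\{(s,sv):s\ge0,\ v\in C\}$ define $\Phi(s,sv)=sQ(v)$. This function is positively homogeneous and subadditive. For $\mu=(\mu^0,\dots,\mu^k):\mathcal X\to K$, put
$$
V(\mu)=\sum_x\Phi(\mu(x)),\qquad V_*(\mu)=\Phi\Big(\sum_x\mu(x)\Big),\qquad G(\mu)=V(\mu)-V_*(\mu)\ge0 .
$$
A kernel $W$ acts by $(\mu W)(y)=\sum_x\mu(x)W(x,y)$. The components of $\mu$ need not be normalized, and $\mu^1,\dots,\mu^k$ may be signed.

The quantity $V_*$ is conserved. It is the value of $V$ at equilibrium, where all components are proportional. Merhav's main theorem [1, Theorem 1] is therefore the inequality
$$
G(\mu W)\le G(\mu). \tag{1}
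$$
Other forms of (1) appear in [2, 3, 4].

Define
$$
\eta_k(W)=1-\min_{x_0,\dots,x_k}\ \sum_y\ \min_{0\le i\le k}W(x_i,y).
$$
The two ends of this non-decreasing sequence are classical. The first term $\delta(W):=\eta_1(W)$ is Dobrushin's coefficient, the largest total variation distance between two rows. It satisfies $\delta(UW)\le\delta(U)\delta(W)$. The limit
$$
\gamma(W):=\eta_\infty(W)=1-\sum_y\min_xW(x,y)
$$
is the complement of Doeblin's coefficient.

To my knowledge, the best previous improvements of (1) that hold for all convex $Q$ are the following.

* **Two measures.** For $k=1$ and probability measures, (1) holds with the factor $\delta(W)$, which is optimal (Cohen et al. [5, 6]). Ordentlich and Polyanskiy [7] proved that the optimal factor for each individual $f$-divergence is determined by inputs supported on two points.
* **Any number of measures.** The kernel $W$ is a degraded erasure channel with erasure probability $1-\gamma(W)$, which gives the factor $\gamma(W)$. See [8, 9], and [10] for a nonlinear theory of Doeblin coefficients. This gives no improvement on (1) if every column of $W$ contains a zero.
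* **Several steps.** On $n$ states, a union bound gives $\gamma(W^t)\le(n-1)\delta(W)^t$. For reversible chains, the classical bound on separation distance [11, Chapter 4] gives
$$
1-\gamma(W^{2t})\ge(1-\delta(W^t))^2. \tag{2}
$$
This removes $n$ but loses half of the exponent. Related comparisons of minorization and mixing conditions are in [12, 13].

## 2. New results

**Theorem 1 (the optimal factor).** For every $W$, $k$, $Q$ and $\mu$,
$$
G(\mu W)\le\eta_k(W)\,G(\mu). \tag{3}
$$
The factor is optimal for every $W$ and $k$. More precisely, let $|\mathcal X|\ge2$ and let $\mu^0$ be any strictly positive probability vector. Then there are probability vectors $\mu^1,\dots,\mu^k$ such that, for $Q(v)=\max\{1,v_1,\dots,v_k\}$, equality holds in (3) and $G(\mu)>0$.

For example, let $W$ jump to a uniformly chosen different state among $n+1$ states. Then $\delta(W)=1/n$ and $\gamma(W)=1$, while $\eta_k(W)=\min\{k/n,1\}$. For $1<k<n$, the Dobrushin bound is false and the Doeblin bound is vacuous. For $k\ge n$, there may be no decrease at all in one step, however small $\delta(W)$ is.

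Over several steps, the Dobrushin coefficient does control all these functionals, uniformly in $k$ and in the state spaces. Define
$$
c_k(\delta,t)=\sup\{\eta_k(W_1\cdots W_t):\ \delta(W_j)\le\delta\text{ for all }j\},
$$
where the state spaces are arbitrary finite sets. By Theorem 1, this is the best constant in $G(\mu_t)\le c\,G(\mu_0)$ for such chains. The constant $c_\infty$ is the best one valid for all $k$ at once.

**Theorem 2 (the optimal rate).** Let $0<\delta<1$, $t\ge1$ and $1\le k\le\infty$, and put
$$
R=\delta^t\min\Big\{k,\ 1+\frac{t(1-\delta)}{\delta}\Big\}.
$$
Then
$$
R/e\ \le\ c_k(\delta,t)\ \le\ eR .
$$
The lower bound holds already for time-homogeneous chains. Also, $c_k(\delta,t)\le\min\{k\delta^t,\ t\delta^{t-1}\}$.

**Theorem 3 (the exact constant).**

(a) If $\delta(U),\delta(W)\le1/7$, then
$$
1-\gamma(UW)\ge(1-\delta(U))(1-\delta(W)). \tag{4}
$$

(b) If $0<\delta_j\le1/7$ for $j=1,\dots,t$, then
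$$
\sup\{\gamma(W_1\cdots W_t):\delta(W_j)\le\delta_j\text{ for all }j\}=\Big(\prod_{j}\delta_j\Big)\Big(1+\sum_{j}\frac{1-\delta_j}{\delta_j}\Big).
$$
In particular, for $\delta\le1/7$,
$$
c_\infty(\delta,t)=\delta^t+t(1-\delta)\delta^{t-1}, \tag{5}
$$
and this value is approached by time-homogeneous chains.

(c) Some restriction on $\delta$ is necessary: (5) fails for $t=2$ whenever $(3-\sqrt5)/2<\delta<1$. Moreover, $c_\infty(\delta,2)<1$ if and only if $\delta<1/2$.

Part (a) extends (2) to two unrelated kernels, with no reversibility. Theorems 2 and 3(b) recover the full exponent $\delta^t$ without any dependence on the number of states. They also show that a factor linear in $t$ is unavoidable when $k$ is unrestricted. I do not determine the exact value of $c_\infty$ for $\delta>1/7$, or of $c_k$ for general finite $k$. In those cases Theorem 2 gives it within a factor $e$.

Section 7 gives consequences for the Zakai–Ziv inequality and for continuous time.

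## 3. Proof of Theorem 1

The upper bound combines Doeblin's splitting with an extreme-point reduction. For $k=1$, that reduction is the one in [7].

**Small supports.** Suppose that $\mu$ is supported on a nonempty set $S$ of at most $k+1$ points. Let $m(y)=\min_{x\in S}W(x,y)$, so that $1-|m|\le\eta_k(W)$. Then
$$
(\mu W)(y)=m(y)\sum_{x\in S}\mu(x)+\sum_{x\in S}\big(W(x,y)-m(y)\big)\mu(x),
$$
with nonnegative coefficients. Applying $\Phi$ and summing over $y$ gives
$$
V(\mu W)\le|m|\,V_*(\mu)+(1-|m|)\,V(\mu).
$$
This implies (3).

**General supports.** By homogeneity, assume that $p=\mu^0$ is a probability vector. On its support write $\mu(x)=p(x)(1,v_x)$, and let $\bar v=\sum_xp(x)v_x$. The nonnegative vectors $q$ on this support with
$$
\sum_xq(x)(1,v_x)=(1,\bar v)
$$
form a compact polytope containing $p$. It is defined by $k+1$ equations, so each vertex has at most $k+1$ nonzero coordinates.

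Write $p=\sum_j\lambda_jq_j$ as a convex combination of vertices, and put $\nu_j(x)=q_j(x)(1,v_x)$. Then
$$
\mu=\sum_j\lambda_j\nu_j,\qquad V(\mu)=\sum_j\lambda_jV(\nu_j),\qquad V_*(\nu_j)=Q(\bar v)=V_*(\mu).
$$
Convexity of $\Phi$ and the first case now give
$$
G(\mu W)\le\sum_j\lambda_jG(\nu_jW)\le\eta_k(W)\sum_j\lambda_jG(\nu_j)=\eta_k(W)G(\mu).
$$

**Optimality.** Choose $x_0,\dots,x_k$, not all equal, attaining the minimum in the definition of $\eta_k(W)$. This is possible because constant tuples have the largest possible overlap. For $0<\varepsilon<\min_x\mu^0(x)$, put
$$
\lambda=\mu^0+\varepsilon\mathbf 1_{x_0},\qquad \mu^i=\lambda-\varepsilon\mathbf 1_{x_i}\quad(0\le i\le k).
$$
The $\mu^i$ are probability vectors. For the stated $Q$, the function $\Phi$ is the maximum of the coordinates, so $V_*(\mu)=1$.

Since the $x_i$ are not all equal, $\max_i\mu^i=\lambda$, and hence $G(\mu)=\varepsilon$. On the other hand,
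$$
\max_i(\mu^iW)(y)=(\lambda W)(y)-\varepsilon\min_iW(x_i,y).
$$
Summing over $y$ gives $G(\mu W)=\varepsilon\,\eta_k(W)$. ∎

## 4. The extremal chains

Fix an integer $k\ge1$ and take the state space $\{+,-\}\times\{0,\dots,k\}$. Let $\omega$ be the uniform distribution on the states $(-,y)$. Let $\omega_x$ be uniform on the states $(-,y)$ with $y\ne x$.

For $a,b\ge0$ with $a+b\le1$, the kernel $M_{a,b}$ makes one of three moves.

1. With probability $a$, it stays in place.
2. With probability $b$, it samples from $\omega_x$ if the current state is $(+,x)$, and from $\omega$ if the current sign is $-$.
3. With probability $1-a-b$, it samples from $\omega$.

**Lemma 4.** We have $\delta(M_{a,b})\le a+b/k$, and
$$
\eta_k(M_{a_1,b_1}\cdots M_{a_t,b_t})\ge\prod_ia_i+\sum_jb_j\prod_{i\ne j}a_i .
$$

*Proof.* The three moves have Dobrushin coefficients at most $1$, $1/k$ and $0$. The first claim follows by convexity of total variation.

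Put $p=\prod_ia_i$ and $p'=\sum_jb_j\prod_{i\ne j}a_i$, and start at $(+,x)$. If all moves have type 1, the final state is $(+,x)$. If one move has type 2 and all others have type 1, the final law is $\omega_x$. For every other sequence of moves, it is $\omega$.

The row of the product indexed by $(+,x)$ is therefore
$$
p\,\mathbf 1_{(+,x)}+p'\omega_x+(1-p-p')\omega .
$$
The pointwise minimum of these $k+1$ rows is $(1-p-p')\omega$. ∎

## 5. A Leibniz rule and the proof of Theorem 2

**Lemma 5.** For any two composable kernels,
$$
\gamma(UW)\le\delta(U)\gamma(W)+\gamma(U)\delta(W).
$$

*Proof.* Fix a row $x_0$ of $U$ and a row $z_0$ of $W$. Let $m_U(z)=\min_xU(x,z)$ and $m_W(y)=\min_zW(z,y)$. Since all rows of $U$ have the same mass,
$$
\gamma(UW)=\sum_y\max_x\sum_z\big(U(x_0,z)-U(x,z)\big)\big(W(z,y)-m_W(y)\big).
$$
The second factor is nonnegative and is at most
$$
\big(W(z_0,y)-m_W(y)\big)+\big(W(z,y)-W(z_0,y)\big)_+ .
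$$
The positive part of the first factor has total mass at most $\delta(U)$. It is also at most $U(x_0,z)-m_U(z)$ pointwise. So, for every $x$, the inner sum is at most
$$
\delta(U)\big(W(z_0,y)-m_W(y)\big)+\sum_z\big(U(x_0,z)-m_U(z)\big)\big(W(z,y)-W(z_0,y)\big)_+ .
$$
This does not depend on $x$. Summed over $y$, the first term gives $\delta(U)\gamma(W)$ and the second gives at most $\gamma(U)\delta(W)$. ∎

Induction and submultiplicativity of $\delta$ yield
$$
\gamma(W_1\cdots W_t)\le\sum_{j=1}^t\gamma(W_j)\prod_{i\ne j}\delta(W_i). \tag{6}
$$

**Upper bounds in Theorem 2.** Inequality (6) gives $c_k\le c_\infty\le t\delta^{t-1}$. Also, for any kernel $W$,
$$
1-\sum_y\min_iW(x_i,y)=\sum_y\max_{1\le i\le k}\big(W(x_0,y)-W(x_i,y)\big)_+\le k\,\delta(W).
$$
Applying this to the product gives $c_k\le k\delta^t$.

Put $u=(1-\delta)/\delta$, so that $\delta^{-1}=1+u$. It remains to prove $c_\infty\le e\,\delta^t(1+tu)$. Let $m=\lceil1/u\rceil$ and write $t=qm+\ell$ with $0\le\ell<m$. Group the kernels into $q$ blocks of length $m$ and, if $\ell>0$, one block of length $\ell$. Applying (6) to the blocks gives
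$$
c_\infty\le\delta^t\big[q(1+u)^m+(1+u)^\ell\big].
$$
Since $\ell u<1$, we have $(1+u)^\ell\le e$.

The function $v\mapsto(1+v)^m/v$ is decreasing where $(m-1)v<1$, and hence on $[1/m,u]$. Therefore
$$
(1+u)^m\le mu\,(1+1/m)^m\le e\,mu .
$$
The bracket is thus at most $e(tu+1)$.

**Lower bound in Theorem 2.** For $k=1$, use $M_{\delta,0}$. For finite $k\ge2$, use $M_{a,b}$ at every step, with
$$
b=\min\Big\{\frac{k\delta}{t},\ \frac{k(1-\delta)}{k-1}\Big\},\qquad a=\delta-\frac bk .
$$
Then $a+b\le1$ and $a\ge\delta(1-1/t)\ge0$, so $a^{t-1}\ge\delta^{t-1}/e$ (with $0^0=1$). Lemma 4 gives $\delta(M_{a,b})\le\delta$ and
$$
\eta_k(M_{a,b}^t)\ge a^{t-1}(a+tb)\ge\frac{\delta^{t-1}}e\Big(\delta+b\big(t-\tfrac1k\big)\Big).
$$
If $b=k\delta/t$, the last factor equals $k\delta+\delta-\delta/t\ge k\delta$. Otherwise it is at least $\delta+t(1-\delta)$, because $(kt-1)/(k-1)\ge t$. In both cases $\eta_k(M_{a,b}^t)\ge R/e$.

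For $k=\infty$, use any finite $k\ge1+tu$. ∎

## 6. Proof of Theorem 3

The main step is a trace inequality. We center each of two kernels at its columnwise medians, where the weights defining the medians are the center of the other kernel.

**Lemma 6.** Let $A$ be a kernel from $\mathcal Z$ to $\mathcal X$, and $B$ a kernel from $\mathcal X$ to $\mathcal Z$. If $a=\delta(A)\le1/7$ and $b=\delta(B)\le1/7$, then
$$
\operatorname{tr}(AB)\ge(1-a)(1-b).
$$

*Proof.* Write $\alpha=1-a$ and $\beta=1-b$.

**Step 1: bounds for medians.** Let $w$ have any distribution on $\mathcal Z$, and let $\sigma(x)$ be a median of $A(w,x)$ for each $x$. Thus both events $A(w,x)\le\sigma(x)$ and $A(w,x)\ge\sigma(x)$ have probability at least $1/2$. Define the deficit and the excess of row $z$ by
$$
f_z(x)=(\sigma(x)-A(z,x))_+,\qquad g_z(x)=(A(z,x)-\sigma(x))_+ .
$$
For every $z$,
$$
a\ge\mathbb E_w\sum_x\big(A(z,x)-A(w,x)\big)_+\ge\tfrac12|g_z| .
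$$
Similarly, $a\ge\frac12|f_z|$. Since $|\sigma|=1+|f_z|-|g_z|$, we obtain
$$
|g_z|\le2a,\qquad 1-2a\le|\sigma|\le1+2a. \tag{7}
$$
The same bounds hold for $B$, with $b$ in place of $a$.

**Step 2: simultaneous medians.** Consider the nonempty compact convex set of pairs $(\sigma,\rho)\in[0,1]^{\mathcal X}\times[0,1]^{\mathcal Z}$ with $|\sigma|,|\rho|\ge5/7$. To each pair assign all pairs $(\tilde\sigma,\tilde\rho)$ such that

* each $\tilde\sigma(x)$ is a median of $A(z,x)$ for $z\sim\rho/|\rho|$;
* each $\tilde\rho(z)$ is a median of $B(x,z)$ for $x\sim\sigma/|\sigma|$.

By (7), this correspondence maps the set into itself. Its values are nonempty products of closed intervals. Its graph is closed, because the medians are the minimizers over $c$ of the jointly continuous function $\sum_z\rho(z)|A(z,x)-c|$, and likewise for $B$. By Kakutani's theorem it has a fixed point $(\sigma,\rho)$.

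Put $s=|\sigma|$ and $r=|\rho|$. From now on, expectations on $\mathcal Z$ use $\rho/r$, and expectations on $\mathcal X$ use $\sigma/s$. Define $f_z,g_z$ as in Step 1. Let $f'_x,g'_x$ be the deficit and excess of $B(x,\cdot)$ relative to $\rho$. Set
$$
d=\mathbb E_z|f_z|,\qquad D=\max_z|f_z|,\qquad H=\frac1r\sum_{x,z}g_z(x)\big(\rho(z)-f'_x(z)\big),
$$
$$
d'=\mathbb E_x|f'_x|,\qquad D'=\max_x|f'_x|,\qquad H'=\frac1s\sum_{x,z}g'_x(z)\big(\sigma(x)-f_z(x)\big).
$$
All summands are nonnegative, since $\rho-f'_x=\rho\wedge B(x,\cdot)$ and $\sigma-f_z=\sigma\wedge A(z,\cdot)$.

**Step 3: the trace.** We have
$$
\operatorname{tr}(AB)=\sum_{x,z}\big(\sigma(x)-f_z(x)+g_z(x)\big)\big(\rho(z)-f'_x(z)+g'_x(z)\big).
$$
Expanding and dropping the nonnegative terms $ff'$ and $gg'$ gives
$$
\operatorname{tr}(AB)\ge sr+r(H-d)+s(H'-d'). \tag{8}
$$

**Step 4: the pairwise overlaps.** For all $z,w\in\mathcal Z$,
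$$
\alpha\le|A(z,\cdot)\wedge A(w,\cdot)|=s-|f_z\vee f_w|+|g_z\wedge g_w|. \tag{9}
$$
We average this over $w$. For each $x$, we have $f_w(x)=0$ with probability at least $1/2$. Hence
$$
\mathbb E_w|f_z\vee f_w|\ge d+\tfrac12|f_z| .
$$

For the last term of (9), split the weight $\rho(w)$ as $(\rho(w)-f'_x(w))+f'_x(w)$. On the first part, bound $g_z(x)\wedge g_w(x)$ by $g_w(x)\mathbf 1\{g_z(x)>0\}$. On the second part, bound it by $g_z(x)$. Using (7), we get
$$
\mathbb E_w|g_z\wedge g_w|\le H_z+\frac{2aD'}r,\qquad
H_z:=\frac1r\sum_{x:\,g_z(x)>0}\ \sum_wg_w(x)\big(\rho(w)-f'_x(w)\big).
$$
Therefore, for every $z$,
$$
s-\alpha\ge d+\tfrac12|f_z|-H_z-\frac{2aD'}r. \tag{10}
$$

Clearly $H_z\le H$. Also $\mathbb E_zH_z\le H/2$, because for each $x$ the event $g_z(x)>0$ has probability at most $1/2$. Add $4/5$ times (10) at a row with $|f_z|=D$ to $1/5$ times the average of (10) over $z$. This gives
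$$
s-\alpha\ge\tfrac{11}{10}d+\tfrac25D-\tfrac9{10}H-\frac{2aD'}r. \tag{11}
$$
By symmetry,
$$
r-\beta\ge\tfrac{11}{10}d'+\tfrac25D'-\tfrac9{10}H'-\frac{2bD}s. \tag{12}
$$

**Step 5: conclusion.** Put $\bar r=(r+\beta)/2$ and $\bar s=(s+\alpha)/2$. Then
$$
sr-\alpha\beta=\bar r(s-\alpha)+\bar s(r-\beta).
$$
Combining this identity with (8), (11) and (12) gives $\operatorname{tr}(AB)-\alpha\beta\ge N+N'$, where
$$
N=\Big(\tfrac{11}{10}\bar r-r\Big)d+\Big(\tfrac25\bar r-\frac{2b\bar s}s\Big)D+\Big(r-\tfrac9{10}\bar r\Big)H
$$
and $N'$ is the symmetric expression in $d',D',H'$.

By (7) and $a,b\le1/7$,
$$
r\le\frac97,\qquad \bar r\ge\frac{11}{14},\qquad
\frac{\bar r}r\le\frac12\Big(1+\frac{1-b}{1-2b}\Big)\le\frac{11}{10},\qquad
\frac{\bar s}s\le\frac{11}{10}.
$$
In particular, $2b\bar s/s\le11/35$. We can now check the coefficients in $N$.

* The coefficient of $H$ is at least $r/100>0$.
* The coefficient of $D$ is at least $\frac25\cdot\frac{11}{14}-\frac{11}{35}=0$.
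* The coefficients of $d$ and $D$ add up to
$$
\frac{3\beta-r}4-\frac{2b\bar s}s\ge\frac9{28}-\frac{11}{35}=\frac1{140}>0 .
$$

Since $D\ge d\ge0$ and $H\ge0$, it follows that $N\ge0$. By symmetry, $N'\ge0$. ∎

**Proof of (a).** For each output $y$, choose $x(y)$ minimizing $(UW)(x,y)$, and put $B(y,z)=U(x(y),z)$. The rows of $B$ are rows of $U$, so $\delta(B)\le\delta(U)$. Moreover,
$$
1-\gamma(UW)=\sum_{y,z}B(y,z)W(z,y)=\operatorname{tr}(WB).
$$
Lemma 6 gives (4).

**Proof of (b).** Let $P_t=\prod_{j\le t}\delta_j$, and let $h_t$ be the claimed supremum. Then
$$
h_1=1,\qquad h_{t+1}=\delta_{t+1}h_t+(1-\delta_{t+1})P_t,\qquad P_t/\delta_1\le h_t\le1 .
$$
We prove the upper bound by induction, the case $t=1$ being trivial. Suppose that $U=W_1\cdots W_t$ satisfies $\gamma(U)\le h_t$. Its rows then have a common nonnegative minorant $m$ of mass $1-h_t$. Write
$$
U(x,\cdot)=m+h_tU'(x,\cdot),
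$$
where $U'$ is a kernel. We have
$$
\delta(U')=\delta(U)/h_t\le P_t/h_t\le\delta_1\le1/7 .
$$
So part (a) applies to $U'$ and $W_{t+1}$, and gives
$$
\gamma(UW_{t+1})=h_t\,\gamma(U'W_{t+1})\le h_t\Big[1-\Big(1-\frac{P_t}{h_t}\Big)(1-\delta_{t+1})\Big]=h_{t+1}.
$$

For the lower bound, take $k$ large and use Lemma 4 with $a_j=\delta_j-1/k$ and $b_j=1-a_j$. Then $\delta(M_{a_j,b_j})\le\delta_j$. The lower bound in that lemma tends to $h_t$ as $k\to\infty$. If all $\delta_j$ are equal, the chain is time-homogeneous.

**Proof of (c).** Fix $0<q<\delta$. Let $\xi$ be an $n\times n$ matrix of independent Bernoulli($q$) entries. Let $U(x,\cdot)$ be uniform on $\{z:\xi(x,z)=0\}$, and let $W(z,\cdot)$ be uniform on $\{y:\xi(y,z)=1\}$.

By Hoeffding's inequality and a union bound, with probability tending to one, the sizes of all these sets and of the pairwise intersections within each family are within $n^{2/3}$ of their means. Hence there are realizations with $\delta(U)\to q$ and $\delta(W)\to1-q$ as $n\to\infty$. By construction, $(UW)(x,x)=0$ for every $x$, so $\gamma(UW)=1$.

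Choose $0<\theta\le1$ with $\theta(1-q)<\delta$, and put $W_\theta(z,y)=\theta W(z,y)+(1-\theta)/n$. For large $n$, both $U$ and $W_\theta$ have Dobrushin coefficient at most $\delta$, and $\gamma(UW_\theta)=\theta$. Letting $q\uparrow\delta$, and using (6) for the upper bound, we obtain
$$
\min\Big\{1,\frac\delta{1-\delta}\Big\}\le c_\infty(\delta,2)\le2\delta .
$$
This proves that $c_\infty(\delta,2)<1$ exactly when $\delta<1/2$. For $t=2$, the right side of (5) is $2\delta-\delta^2$. The lower bound above exceeds it when $\delta^2-3\delta+1<0$, that is, when $\delta>(3-\sqrt5)/2$. ∎

## 7. Two consequences

### A strong Zakai–Ziv inequality

For a $K$-valued function $\mu(u,x_1,\dots,x_n)$, let
$$
J(U;X_1,\dots,X_n)=\sum_{u,x}\Phi(\mu(u,x)).
$$
This includes the generalized mutual informations of [1, 2]. For $S\subseteq\{1,\dots,n\}$, define $J(U;X_S)$ by first summing $\mu$ over the coordinates $x_j$ with $j\notin S$. Replacing $X_j$ by $Y_j$ means applying a kernel $W_j$ to coordinate $j$.

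**Corollary 7.** Let $S$ contain each $j$ independently with probability $\eta_k(W_j)$. Then
$$
J(U;Y_1,\dots,Y_n)\le\mathbb E\,J(U;X_S).
$$

*Proof.* Theorem 1 requires no normalization, so it applies to the first coordinate with $u,y_2,\dots,y_n$ fixed. Summing over these variables gives, with $\eta=\eta_k(W_1)$,
$$
J(U;Y_1,\dots,Y_n)\le\eta\,J(U;X_1,Y_2,\dots,Y_n)+(1-\eta)\,J(U;Y_2,\dots,Y_n).
$$
Repeat this for coordinates $2,\dots,n$ in each term. ∎

By Theorem 1, the probability $\eta_k$ cannot be lowered, even when $n=1$. Erasure comparisons of this form for Shannon information are due to Samorodnitsky [14] and Polyanskiy and Wu [15]. A version for Doeblin coefficients is in [9].

### Continuous time

For a Markov generator $L$ on at least two states, let $\mu_t=\mu_0e^{tL}$, and define
$$
\kappa_k=\min_{2\le|S|\le k+1}\ \sum_y\ \min_{x\in S\setminus\{y\}}L(x,y),
$$
where $S$ ranges over sets of states.

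**Corollary 8.** The number $\kappa_k$ is the largest $\kappa$ such that $G(\mu_t)\le e^{-\kappa t}G(\mu_0)$ for all $t\ge0$, all $\mu_0$ and all convex $Q$ of $k$ variables. Moreover,
$$
G(\mu_t)\le\min\{k,\ e(1+\kappa_1t)\}\,e^{-\kappa_1t}\,G(\mu_0).
$$

*Proof.* For $|S|\ge2$ and small $h$, the minimum of $e^{hL}(x,y)$ over $x\in S$ is attained at some $x\ne y$. It equals $h\min_{x\in S\setminus\{y\}}L(x,y)+O(h^2)$. Thus
$$
\eta_k(e^{hL})=1-\kappa_kh+O(h^2).
$$
Apply Theorem 1 to $n$ steps of length $t/n$ and let $n\to\infty$. This gives the rate $\kappa_k$. The equality case of Theorem 1, with $h\to0$, excludes any larger rate.

In particular, $\delta(e^{hL})\le e^{-\kappa_1h}$. If $\kappa_1t=0$, the last claim follows from (1). Otherwise, use the bounds $k\delta^n$ and $e\,\delta^n(1+n(1-\delta)/\delta)$ of Section 5 with $\delta=e^{-\kappa_1t/n}$, and let $n\to\infty$. ∎
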